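# The likelihood ratio test for current status data, with and without smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom (2012) proved asymptotic normality of a smoothed two-sample likelihood ratio statistic for current status data, for bandwidths $N^{-\alpha}$ with $1/5<\alpha<1/3$. He left open the genuine, unsmoothed likelihood ratio statistic, and also the bandwidth $N^{-1/5}$ when the observation densities differ. We find the null limit law for $k$ samples and every bandwidth $0\le h=o(N^{-1/6})$, which settles both cases. The unsmoothed statistic is asymptotically normal, with an explicit centring of order $N^{1/3}$ and fluctuations of order $N^{1/6}$. We also prove that Groeneboom's bootstrap is valid for all $0\le h=O(N^{-1/5})$, and we find the local power of the unsmoothed test.

## 1. The problem and previous results

There are $k\ge2$ independent samples, with index sets $\mathcal I_j$, sizes $n_j$ and total size $N$. The index $j=0$ denotes the pooled sample. In sample $j$ the pairs $(T_i,\Delta_i)$ are i.i.d., with $T_i\sim G_j$ continuous, $\Delta_i\in\{0,1\}$, and $P(\Delta_i=1\mid T_i)=F_j(T_i)$. Each $F_j:\mathbb R\to[0,1]$ is nondecreasing. We test $H_0:F_1=\dots=F_k$.

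Let $K$ be a symmetric Lipschitz probability density, supported in $[-1,1]$, with $K'$ of bounded variation. Put $\kappa_2=\int z^2K(z)\,dz$. For a function $y$ and $h\ge0$, write
$$y^h(t)=\int y(t-hz)K(z)\,dz,$$
so that $y^0=y$. Let
$$\mathbb G_j(t)=\sum_{i\in\mathcal I_j}1\{T_i\le t\},\qquad \mathbb H_j(t)=\sum_{i\in\mathcal I_j}\Delta_i1\{T_i\le t\}.$$
Let $\hat F_j(t)$ be the left slope, at $\mathbb G_j^h(t)$, of the greatest convex minorant of the diagram $(\mathbb G_j^h,\mathbb H_j^h)$. The test statistic is
$$\Lambda_N=2\sum_{j=1}^k\int_{[a,b]}\Big\{\log\frac{\hat F_j}{\hat F_0}\,d\mathbb H_j^h+\log\frac{1-\hat F_j}{1-\hat F_0}\,d(\mathbb G_j^h-\mathbb H_j^h)\Big\}.$$

For $h>0$ the $\hat F_j$ are the maximum smoothed likelihood estimators of [2], and for $k=2$ we have $\Lambda_N=NV_N$ in the notation of [1]. For $h=0$ they are the nonparametric maximum likelihood estimators, and $\Lambda_N$ is twice the log likelihood ratio over $[a,b]$.

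**The best previous result.** Groeneboom [1, Theorems 2.1–2.3] takes $k=2$, with the common distribution function and the observation densities $g_1,g_2$ of class $C^2$. He proves that, after subtraction of a bias term, $\Lambda_N$ is asymptotically normal with mean $(b-a)\|K\|_2^2/h$ and variance $2(b-a)\|K*K\|_2^2/h$. The bandwidth is $h\asymp N^{-\alpha}$ with $1/5<\alpha<1/3$; the value $\alpha=1/5$ is allowed if $g_1=g_2$. His Theorem 4.1 justifies a bootstrap in the same range.

Two cases used in his simulations were left open:

* $h=0$, for which [1, Section 3] gives only a heuristic discussion, "since a complete treatment is still out of our grasp";
* $h\asymp N^{-1/5}$ with $g_1\neq g_2$ [1, Remark 2.3].

**Related work.** Banerjee and Wellner [3] treat the likelihood ratio test for the value of $F$ at one point. Durot, Groeneboom and Lopuhaä [4] prove normal limits and bootstrap validity for $k$-sample tests based on $L_1$ distances between isotonic estimators. Han, Sen and Shen [5] prove normal approximations for likelihood ratios under convex constraints in the Gaussian sequence model, when the null hypothesis is a point or a subspace. Wu and Halabi [6] obtain a $\chi^2$ limit for a spline-sieve test of a finite-dimensional parameter with interval-censored data. These results do not cover $\Lambda_N$, and to my knowledge both cases above have remained open.

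## 2. New results

### Assumptions

Fix a distribution function $F$, a compact interval $J\supseteq[a,b]$, and $\beta\in(1/2,1]$. Put $\ell=\log N$ and $v=F(1-F)$.

**(A)** On $J$, the densities $f=F'$ and $g_j=G_j'$ exist, are strictly positive, and are $\beta$-Hölder. Also $n_j/N\ge c_0>0$. One of the following holds.

* **(W)**, the window used in [1]: $[a,b]$ lies in the interior of $J$, and $0<F<1$ on $J$.
* **(U)**, the untrimmed likelihood ratio: $h=0$, and all $G_j$ are supported on $J=[a,b]$. Here $F(a)=0$ and $F(b)=1$ are allowed.

Positivity of $f$ is also used in [1], through the appeal to [2, Corollary 3.4].

To treat the null hypothesis, the bootstrap and local alternatives together, we let $F_j$ depend on $N$.

**(P)** On $J$, the function $e_j=F_j-F$ satisfies $|e_j|\le C_0N^{-3/8}v$ and has Lipschitz constant at most $C_0N^{-\beta/3}$.

The ordinary null hypothesis is $e_j=0$. Define
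$$w_j=\frac{n_j}Ng_j,\qquad w_0=\sum_{j\ge1}w_j,\qquad p_j=\frac{w_j}{w_0},\qquad \delta=\Big(\frac{4v}{Nw_0f^2}\Big)^{1/3}.$$
Thus $p_0=1$. We write $p=(p_1,\dots,p_k)$.

As in [1], we condition on $T=(T_1,\dots,T_N)$. Theorems 1 and 2 hold uniformly over designs with no observation at $a$ or $b$ that satisfy
$$\Big|\mathbb G_j(I)-N\int_Iw_j\Big|\le \ell\sqrt{N|I|}+\ell^2\quad\text{for all } j\ge1 \text{ and all intervals } I\subset J.\tag{D}$$
By Bernstein's inequality on a grid of mesh $1/N$, (D) has probability $1-O(N^{-q})$ for every $q$. The theorems therefore also hold unconditionally.

### The limit process

Let $W_1,\dots,W_k$ be independent standard two-sided Brownian motions, and let $W_0=\sum_{j\ge1}\sqrt{p_j}W_j$. For $\gamma\ge0$ define
$$\mathcal M_j(x)=-\min_s\big\{\sqrt{p_j}\,\big(W_j^\gamma(s)-W_j^\gamma(x)\big)+p_j(s-x)^2\big\},\qquad \mathcal L=\sum_{j\ge1}\mathcal M_j-\mathcal M_0 .$$
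The process $\mathcal L$ is stationary and nonnegative. Put $m(\gamma)=E\max_s\{W_1^\gamma(s)-s^2\}$. Brownian scaling gives $E\mathcal M_j(x)=p_j^{1/3}m(p_j^{1/3}\gamma)$. Define
$$M(p,\gamma)=\sum_{j\ge1}p_j^{1/3}m(p_j^{1/3}\gamma)-m(\gamma),\qquad \tau^2(p,\gamma)=\int_{\mathbb R}\operatorname{Cov}(\mathcal L(0),\mathcal L(x))\,dx .$$

### Statements

**Theorem 1 (zero, small and critical bandwidths).** Assume (A), (P) and $0\le h\le N^{-1/3}\log N$. With $\gamma(t)=h/\delta(t)$ and $e_0=\sum_{j\ge1}p_je_j$, put
$$\mu_N=4\int_a^b M(p(t),\gamma(t))\frac{dt}{\delta(t)},\qquad \sigma_N^2=16\int_a^b\tau^2(p(t),\gamma(t))\frac{dt}{\delta(t)},$$
$$\lambda_N=N\int_a^b\sum_{j\ge1}\frac{w_j(e_j-e_0)^2}{v}\,dt .$$
Then $\sigma_N^2\ge cN^{1/3}/(1+N^{1/3}h)$ and, for large $N$,
$$\sup_x\Big|P\Big(\frac{\Lambda_N-\mu_N-\lambda_N}{\sigma_N}\le x\,\Big|\,T\Big)-\Phi(x)\Big|\le(\log N)^C\big(N^{-1/24}+N^{-(2\beta-1)/6}\big).$$
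Under $H_0$ we have $\lambda_N=0$.

Let $Z=\operatorname{argmax}_s\{W_1(s)-s^2\}$. It is known that $m(0)=3EZ^2$ and $EZ^2\approx0.26356$; see [7]. Substitution gives the following.

**Corollary (the genuine likelihood ratio test).** Assume (A), $h=0$ and $F_1=\dots=F_k=F$. Then $(\Lambda_N-\mu_N)/\sigma_N\to N(0,1)$ in distribution, where $\sigma_N\asymp N^{1/6}$ and
$$\mu_N=12\,EZ^2\,N^{1/3}\int_a^b\Big(\frac{f^2}{4F(1-F)}\Big)^{1/3}\Big(\sum_{j\ge1}w_j^{1/3}-w_0^{1/3}\Big)dt .$$
If moreover $g_1=\dots=g_k$, then $p_j=n_j/N$. In that case, with $\nu_N=8EZ^2\int_a^b dt/\delta(t)$,
$$\sqrt{\frac{\nu_N\,EZ^2}{2\tau^2(p,0)}}\;\Big\{\frac{\Lambda_N}{\nu_N}-\frac32\Big(\sum_{j\ge1}p_j^{1/3}-1\Big)\Big\}\to N(0,1).$$

The quantity $\nu_N$ is the expression given in [1, (3.3)] for the expected number of jumps of $\hat F_0$. So, for equal observation densities, normalizing by it does give a limit free of $F$ and $g$, as the heuristic in [1] suggests. The correct centring constant is $\frac32(\sum p_j^{1/3}-1)$, about $0.881$ for two samples of equal size. We do not address replacing $\nu_N$ by the observed number of jumps.

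**Theorem 2 (larger bandwidths).** Assume (A) in case (W), and (P) with $e_1=\dots=e_k$. Suppose that the ratios $g_j/g_1$ have $\beta$-Hölder derivatives on $J$. Let $h\ge N^{-1/3}\log N$ and $Nh^{4+2\beta}\to0$. Put
$$B_N=Nh^4\kappa_2^2\int_a^b\frac{w_0f^2}{v}\sum_{j\ge1}\frac{(p_j')^2}{p_j}\,dt,$$
$$\bar\mu_N=\frac{(k-1)(b-a)\|K\|_2^2}{h}+B_N,\qquad \bar\sigma_N^2=\frac{2(k-1)(b-a)\|K*K\|_2^2}{h}+4B_N .$$
Then, conditionally on $T$, $(\Lambda_N-\bar\mu_N)/\bar\sigma_N\to N(0,1)$.

For $k=2$, $B_N/N$ is the bias term of [1]. Theorem 2 contains Theorems 2.1–2.3 of [1], under weaker smoothness. The new variance term $4B_N$ matters from $h\asymp N^{-1/5}$ onwards. Under the smoothness assumed in [1] we may take $\beta=1$, and then **Theorems 1 and 2 cover every bandwidth sequence $0\le h=o(N^{-1/6})$.**

The bootstrap of [1] is as follows. Let $\tilde F$ be the pooled estimator with a pilot bandwidth $\tilde h\asymp N^{-1/5}$. Keep the $T_i$, draw independent $\Delta_i^*\sim\mathrm{Bernoulli}(\tilde F(T_i))$, and compute $\Lambda_N^*$ with bandwidth $h$.

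**Theorem 3 (bootstrap and power).** Assume (A) in case (W) with $\beta=1$, and let $0\le h=O(N^{-1/5})$. When $h>N^{-1/3}\log N$, assume also the condition on $g_j/g_1$ in Theorem 2.

1. If $F_1=\dots=F_k=F$, then $\sup_x|P^*(\Lambda_N^*\le x)-P(\Lambda_N\le x\mid T)|\to0$ in probability. The bootstrap test of nominal level $\alpha$ has asymptotic level $\alpha$.
2. Let $h=0$ and $F_j=F+N^{-5/12}\psi_j$ on $J$, with fixed Lipschitz functions $\psi_j$. Then the test has power $\Phi(\Phi^{-1}(\alpha)+\lambda_N/\sigma_N)+o(1)$. Here $\lambda_N/\sigma_N\asymp1$, unless all $\psi_j$ coincide on $[a,b]$.

### Method

We write $\Lambda_N$ exactly as an integral of minima of smoothed random walks. This uses Schervish's mixture representation of scoring rules [8], whose connection with isotonic regression is developed in [9]. The local rescaling follows Groeneboom [10] and Durot [11]. The two main difficulties are to show that the variance does not degenerate (Lemma 1), and to compute the mean to within $o(N^{1/6})$ for a random design and arbitrary small bandwidth (Lemma 5).

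Besides standard inequalities, we use two published tools.

**Strong approximation** (Sakhanenko [12]). Let $\xi_i$ be independent and centred, with $\lambda E|\xi_i|^3e^{\lambda|\xi_i|}\le E\xi_i^2$. They can be coupled with independent centred normal variables $\xi_i'$ of the same variances so that
$$E\exp\Big(c\lambda\max_n\Big|\sum_{i\le n}(\xi_i-\xi_i')\Big|\Big)\le1+\lambda\Big(\sum_i E\xi_i^2\Big)^{1/2},$$
where $c>0$ is absolute. If $|\xi_i|\le1$, one can take $\lambda=1/2$.

**Berry–Esseen bound** (Chen and Shao [13, Theorem 2.6]). If centred $1$-dependent variables $U_i$ have a sum of variance $1$, the Kolmogorov distance of that sum from $N(0,1)$ is at most $C\sum E|U_i|^3$.

## 3. The limit process is nondegenerate

**Lemma 1.** Uniformly in $\gamma\ge0$ and in $p$ with $\min_jp_j$ bounded away from zero:

1. All moments of $\mathcal M_j(x)$ are bounded, and the distance from $x$ to any minimizer in its definition has a Gaussian tail.
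2. $|\operatorname{Cov}(\mathcal L(0),\mathcal L(x))|\le Ce^{-cx^2}$ for $|x|\ge4\gamma$.
3. $c/(1+\gamma)\le\tau^2(p,\gamma)\le C(1+\gamma)$.

*Proof.* Let $\Gamma_j=\sup_s|W_j^\gamma(s)-W_j^\gamma(0)|/(1+|s|)$. It is bounded by a $K$-average of variables distributed as $\sup_s|W_1(s)|/(1+|s|)$. Jensen's inequality gives $Ee^{c\Gamma_j^2}\le C$. For $x=0$, minimizers satisfy $|s|\le C(1+\Gamma_j)$, and $0\le\mathcal M_j(0)\le C(1+\Gamma_j)^2$. This proves (1).

Now restrict the minima defining $\mathcal L(0)$ and $\mathcal L(x)$ to distance $|x|/4$ from $0$ and $x$, respectively. This changes each by at most $Ce^{-cx^2}$ in $L^2$. When $|x|\ge4\gamma$, the restricted variables use disjoint Brownian increments. This proves (2) and the upper bound in (3).

For the lower bound we project on second-order Hermite polynomials, a device also used in [5]. We choose directions in which $\mathcal L$ is convex, so that no cancellation can occur.

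*Rescaling.* Put $\theta=\gamma/(1+\gamma)$ and $\rho=(1+\gamma)^{3/2}$. By Brownian scaling, $x\mapsto(1+\gamma)\mathcal L((1+\gamma)x)$ has the law of $\tilde{\mathcal L}=\sum_{j\ge1}\tilde{\mathcal M}_j-\tilde{\mathcal M}_0$, where
$$\tilde{\mathcal M}_j(x)=\max_y\big\{-\sqrt{p_j}\,\rho\,\big[W_j^\theta(x+y/\rho)-W_j^\theta(x)\big]-p_jy^2\big\}.$$
In particular $n^{-1}\operatorname{Var}\int_0^n\tilde{\mathcal L}\to(1+\gamma)\tau^2$ as $n\to\infty$.

*Convexity.* Fix a smooth function $\phi\ge0$, supported in $[0,1]$, with $\int(\phi')^2=1$. Let $\omega$ be the unit vector proportional to $(\sqrt{p_2},-\sqrt{p_1},0,\dots,0)$. The variables
$$\zeta_i=\sum_{j\ge1}\omega_j\int\phi'(s-i)\,dW_j(s),\qquad i\in\mathbb Z,$$
are independent standard normal. The paths $V_j=W_j-\zeta_0\omega_j\phi$ are jointly independent of $\zeta_0$.

Let $\psi_x(z)$ be $\tilde{\mathcal L}(x)$ evaluated at the paths $V_j+z\omega_j\phi$. The pooled path does not depend on $z$, and each $\tilde{\mathcal M}_j$ is a maximum of affine functions of $z$. Hence $\psi_x$ is nonnegative, Lipschitz and convex. With $\varphi=\Phi'$, integration by parts gives
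$$\operatorname{Cov}(\tilde{\mathcal L}(x),\zeta_0^2)=E\int\varphi''\psi_x\,dz=E\int\varphi\,d\psi_x'\ \ge0.\tag{1}$$

*Strict positivity.* We claim that
$$c_1:=\inf_{p,\gamma}\int_{-1}^2\operatorname{Cov}(\tilde{\mathcal L}(x),\zeta_0^2)\,dx>0 .$$
Take a minimizing sequence along which $p$ converges and $\gamma\to\gamma_\infty\in[0,\infty]$. Almost surely, $\psi_x$ converges pointwise to a nonnegative convex function.

If $\gamma_\infty<\infty$, this limit is unbounded. Indeed, $\phi^\theta$ is not constant, so $\tilde{\mathcal M}_1$ is unbounded in $z$, while $\tilde{\mathcal M}_0$ is fixed and the other terms are nonnegative.

If $\gamma_\infty=\infty$, then $\tilde{\mathcal M}_j(x)\to\frac14\{(W_j^1)'(x)\}^2$. The limit of $\psi_x$ is then a quadratic with leading coefficient $\frac14\{(\phi^1)'(x)\}^2$. This coefficient is positive on a subset of $[-1,2]$ of positive measure.

In both cases the limit is not affine, for a set of $x$ of positive measure. For every $r>0$,
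$$\int\varphi\,d\psi_x'\ge \frac{\varphi(r)}r\{\psi_x(r)+\psi_x(-r)-2\psi_x(0)\}.$$
So the left side has a positive lower limit for those $x$, and Fatou's lemma proves the claim.

Finally, (1) and stationarity give
$$\operatorname{Cov}\Big(\int_0^n\tilde{\mathcal L},\ \sum_{i=1}^{n-2}\zeta_i^2\Big)\ge c_1(n-2).$$
By Cauchy–Schwarz, $\operatorname{Var}\int_0^n\tilde{\mathcal L}\ge c_1^2(n-2)/2$. Hence $(1+\gamma)\tau^2\ge c_1^2/2$. ∎

## 4. Reduction to local minima

From now on the design is fixed and satisfies (D), and $N$ is large.

The abbreviation "w.o.p." means with probability $1-O(N^{-q})$ for every $q$. We write $U\prec V$, or $U=O_\prec(V)$, if $|U|\le\ell^CV$ w.o.p., uniformly in all parameters. The variables whose moments we take have polynomially bounded moments of every order, so such bounds also hold in $L^3$.

Put $\pi_i=E\Delta_i$ and $\xi_i=\Delta_i-\pi_i$. By Bernstein's inequality and a union bound, w.o.p.
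$$\Big|\sum_{i\in\mathcal I_j,\,T_i\in I}\xi_i\Big|\le\ell\Big(\sum_{i\in\mathcal I_j,\,T_i\in I}E\xi_i^2\Big)^{1/2}+\ell^2\quad\text{for all $j$ and all intervals }I\subset\mathbb R.\tag{2}$$

For $0<u<1$ define
$$S_{j,u}=\mathbb H_j-u\mathbb G_j,\qquad X_{j,u}=S_{j,u}^h,\qquad L(u)=\min X_{0,u}-\sum_{j\ge1}\min X_{j,u}.$$
Since $X_{0,u}=\sum_{j\ge1}X_{j,u}$, we have $L\ge0$.

Considering the supporting line of slope $u$ of the convex minorant gives the usual *switch relation*. Up to a $d\mathbb G_j^h$-null set, $\{\hat F_j\le u\}=(-\infty,x_j(u)]$, where $x_j(u)\in[-\infty,\infty]$ minimizes $X_{j,u}$.

**Lemma 2.** Let
$$L_{a,b}(u)=\int_{[a,b]\cap\{\hat F_0\le u\}}dX_{0,u}-\sum_{j\ge1}\int_{[a,b]\cap\{\hat F_j\le u\}}dX_{j,u}.$$
Then
$$\Lambda_N=2\int_0^1\frac{L_{a,b}(u)}{u(1-u)}\,du,\qquad |L_{a,b}(u)|\le4N\min(u,1-u).\tag{3}$$
In case (U), $L_{a,b}=L$.

*Proof.* Use the identity
$$y\log\frac q{q_0}+(1-y)\log\frac{1-q}{1-q_0}=\int_0^1\frac{y-u}{u(1-u)}\big(1\{q_0\le u\}-1\{q\le u\}\big)\,du$$
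with $y=d\mathbb H_j^h/d\mathbb G_j^h$, $q=\hat F_j$ and $q_0=\hat F_0$. Integrate against $d\mathbb G_j^h$ and sum over $j$.

Since $\min X_{j,u}\le X_{j,u}(-\infty)=0$, the $d\mathbb H_j^h$-mass of $\{\hat F_j\le u\}$ is at most $un_j$, where $n_0=N$. Likewise the $d(\mathbb G_j^h-\mathbb H_j^h)$-mass of $\{\hat F_j>u\}$ is at most $(1-u)n_j$. These facts justify Fubini's theorem and give the bound in (3). The last assertion follows from the switch relation. ∎

The natural height of $S_{j,F(t)}$ near $t$ is
$$A(t)=\tfrac12Nw_0f\delta^2=(Nw_0v\delta)^{1/2}\asymp(Nv^2)^{1/3}.$$
It satisfies
$$2fA/v=4/\delta.\tag{4}$$

Let $\eta=\ell^3N^{-1/3}$ and $J_N=[a+\eta,b-\eta]$. Since $v(t)\ge c\min(t-a,b-t)$ on $[a,b]$,
$$A\ge cN^{1/9}\ \text{ on }J_N,\qquad \int_{[a,b]\setminus[a+2\eta,b-2\eta]}\frac{dt}\delta\prec N^{1/9},\qquad \int_a^b\frac{dt}\delta\asymp N^{1/3}.\tag{5}$$

In case (W), let $J'$ be any fixed compact interval with $[a,b]\subset\operatorname{int}J'$ and $J'\subset\operatorname{int}J$. In case (U), let $J'=J_N$.

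**Lemma 3.** Let $h\to0$. On the event (2), for all $t,x\in J$ and $0\le j\le k$, with $u=F(t)$ and $A=A(t)$,
$$cN(x-t)^2-C\ell^2(A+1)\le S_{j,u}(x)-S_{j,u}(t)\le CN(x-t)^2+C\ell^2(A+1).\tag{6}$$
For $t\in J'$, every minimizer of $X_{j,u}$ lies within $C(h+\ell\delta(t))$ of $t$.

*Proof.* It suffices to prove (6) for $j\ge1$ and $x=t+r>t$. Write
$$\Delta_i-u=(F(T_i)-u)+e_j(T_i)+\xi_i .$$
On $(t,x]$ the first term lies in $[0,Cr]$, and it is at least $cr$ on the right half. By (D), its sum lies between $cNr^2-C\ell^2$ and $CNr^2+C\ell^2$.

Write $v=v(t)$. Since $v(T_i)\le v+Cr$, conditions (P), (D) and (2) bound the other two sums by
$$C\{N^{5/8}(v+r)r+\ell\sqrt{Nvr}+\ell\sqrt N\,r+\ell^2\}.$$
If $v>0$, put $r=\delta s$. Then $Nr^2\asymp As^2$, $N^{5/8}vr\le CAs$ and $\sqrt{Nvr}\asymp A\sqrt s$. If $v=0$, the last two quantities vanish. In either case Young's inequality bounds the display by $\frac c2Nr^2+C\ell^2(A+1)$. This proves (6).

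In case (W), (6) at the endpoints of $J$, monotonicity of the $F_j$, and (2) give
$$S_{j,u}(x)-S_{j,u}(t)\ge cN\qquad(t\in J',\ x\notin J).\tag{7}$$
In case (U), $S_{j,u}$ is constant on each side of $J$. Average these bounds against $K$, and compare $X_{j,u}(x)$ with $X_{j,u}(t)$. Since $A\asymp N\delta^2$ and $A\ge1$ on $J'$, the last assertion follows. ∎

*Remark.* In [1], boundary kernels are used near the ends of the support, which lie outside $J$. This changes $X_{j,u}$ by a constant on $J$, and by $o_P(N)$ uniformly. By (6) and (7), with probability tending to one it changes neither the estimators on $[a,b]$ nor $\Lambda_N$.

Now let $h\le\ell N^{-1/3}$, so that $\gamma(t)\le C\ell$. For $t\in J_N$, define $Y(t)$ as $L(F(t))/A(t)$ with all minima restricted to $|x-t|\le\ell^2\delta(t)$. By Lemma 3, this restriction has no effect on the event (2). Put
$$\Lambda'=4\int_{J_N}Y(t)\,\frac{dt}{\delta(t)}.$$

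**Lemma 4.** $\Lambda_N-\Lambda'\prec N^{1/9}$.

*Proof.* Work on the event (2). For $t\in J_N$ all the $x_j(F(t))$ lie in $[a,b]$, so $L_{a,b}(F(t))=L(F(t))$. By (4), the levels $u\in F(J_N)$ contribute exactly $\Lambda'$ to (3). We bound the remaining levels at the left end; the right end is symmetric.

*Case (W).* For $u\le F(a-\eta)$, Lemma 3 shows that the sets $[a,b]\cap\{\hat F_j\le u\}$ are null. Hence $L_{a,b}(u)=0$. For $u=F(t)$ with $|t-a|\le\eta$, $L_{a,b}(u)$ is a signed sum of increments of the $X_{j,u}$ within distance $2\eta$ of $t$. By (6) it is $O_\prec(N^{1/3})$. These levels contribute $O_\prec(1)$.

*Case (U).* For $t\in[a,a+\eta]$ and $u=F(t)$, (6) gives
$$0\le L(u)\le\sum_{j\ge1}\{S_{j,u}(t)-\min S_{j,u}\}\prec A(t)+1 .$$
By (3), (4) and (5), the contribution of these levels is
$$O_\prec\Big(\int_a^{a+\eta}\{A/v+\min(N,1/v)\}\,dt\Big)=O_\prec(N^{1/9}).$$

If $F(a)>0$, we must also consider $u=F(a)-z$ with $z>0$. Here $L(u)\le-\sum_{j\ge1}\min S_{j,u}$. By (6),
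$$S_{j,u}\ge S_{j,F(a)}\ge-C\ell^2N^{1/3}.$$
If $z\ge N^{-1/3}$, every summand of $S_{j,u}$ has mean at least $z/2$. By (2), a partial sum of $n$ terms is then at least $nz/2-\ell\sqrt n-\ell^2\ge-C\ell^2/z$. Thus $L(u)\prec\min(Nu,N^{1/3},1/z)$, and these levels contribute $O_\prec(1)$. ∎

## 5. Proof of Theorem 1

Fix $t\in J_N$, and evaluate $A,\delta,p,\gamma,f,v,w_j$ at $t$. Put
$$\epsilon=N^{-\beta/3}+A^{-1},\qquad d_j=\frac{e_j(t)}{f\delta}\quad(0\le j\le k).$$
By (5) and (P), $\epsilon\le CN^{-1/9}$ and $|d_j|\le CN^{-1/24}$. Also $d_0=\sum_{j\ge1}p_jd_j$.

**Lemma 5.**

(a) For each $t\in J_N$ there is a coupling such that
$$Y(t+\delta x)=\mathcal L(x)+O_\prec(N^{-1/24})$$
for $|x|\le3\ell^2$ with $t+\delta x\in J_N$. Here $\mathcal L$ has parameters $(p,\gamma)$.

(b) $EY(t)=M(p,\gamma)+\sum_{j\ge1}p_j(d_j-d_0)^2+O_\prec(\epsilon)$.

*Proof.* Put $u=F(t)$, $s_i=(T_i-t)/\delta$, and
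$$n=Nw_0\delta=A^2/v\ge\epsilon^{-2}.$$
We work in the window $|s|\le5\ell^2$. By (4), $\delta/v\asymp1/A$. Hence $f,w_j,v,\delta,A$ vary in this window by factors $1+O_\prec(\epsilon)$.

For $i\in\mathcal I_j$ with $j\ge1$, (A) and (P) give
$$E\xi_i^2=v(1+O_\prec(\epsilon)),\qquad \pi_i-u=f\delta\,(s_i+d_j+O_\prec(\epsilon)).$$
For $s'<s$, (D) gives
$$n^{-1}\#\{i\in\mathcal I_j:s'<s_i\le s\}=p_j(s-s')+O_\prec\big(\epsilon\sqrt{s-s'}+\epsilon^2\big).\tag{8}$$

For $0\le j\le k$ define
$$U_j(s)=\frac1A\sum\xi_i,\qquad D_j(s)=\frac1A\sum(\pi_i-u),\qquad\theta_j(s)=\frac1{p_jA^2}\sum E\xi_i^2 .$$
The sums run over $i\in\mathcal I_j$ with $0<s_i\le s$. For $s<0$ they mean minus the sums over $s<s_i\le0$. Then
$$A^{-1}\{X_{j,u}(t+\delta s)-S_{j,u}(t)\}=U_j^\gamma(s)+D_j^\gamma(s).\tag{9}$$

Since $f\delta n=2A$, (8) and summation by parts give
$$D_j(s)=p_j(s^2+2d_js)+O_\prec(\epsilon),\tag{10}$$
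$$\theta_j(s)-\theta_j(s')=s-s'+O_\prec\big(\epsilon\sqrt{|s-s'|}+\epsilon^2\big).\tag{11}$$
The case $j=0$ follows by summing over the samples.

Strong approximation on each side of $0$ provides a Brownian motion $W_j$ with
$$\sup_s|U_j(s)-\sqrt{p_j}\,W_j(\theta_j(s))|\prec A^{-1}\le\epsilon.\tag{12}$$

*Proof of (a).* Use (12) independently for $j=1,\dots,k$. By (11) and the Brownian modulus of continuity, $U_j=\sqrt{p_j}W_j+O_\prec(\sqrt\epsilon)$ uniformly. Summing gives the same for $j=0$, with $W_0=\sum_{j\ge1}\sqrt{p_j}W_j$.

By (8), changing the level from $u$ to $F(t+\delta x)$ adds $-2p_jxs+O_\prec(\epsilon)$ to (10). At the new level, (9) therefore equals
$$\sqrt{p_j}\,W_j^\gamma(s)+p_j\{(s-x)^2-x^2+\kappa_2\gamma^2\}+O_\prec(N^{-1/24}).$$
By Lemmas 1 and 3, the minimizers of both the empirical process and its Brownian approximation lie w.o.p. in $|s|\le4\ell^2$. Take minima, and subtract the sum over $j\ge1$ from the term $j=0$. The constants cancel because $\sum_{j\ge1}p_j=p_0$. Since $A(t+\delta x)/A=1+O_\prec(\epsilon)$, (a) follows.

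*Proof of (b).* The error $\sqrt\epsilon$ above is too large for the mean. But expectation is linear, so we may treat each $j\in\{0,\dots,k\}$ with its own coupling (12), and keep its time change. Write $W=W_j$ and $\theta=\theta_j$.

The key estimate is that smoothing almost commutes with this time change:
$$\sup_{|s|\le\ell^2}\big|(W\circ\theta)^\gamma(s)-W^\gamma(\theta(s))\big|\prec\epsilon.\tag{13}$$
This is trivial for $\gamma=0$. For $\gamma>0$ the difference equals $\int\phi_s\,dW$, with the deterministic integrand
$$\phi_s(y)=\int\big(1\{y\le\theta(s-\gamma z)\}-1\{y\le\theta(s)-\gamma z\}\big)K(z)\,dz .$$
By (11), the two thresholds differ by at most some $\omega\prec\epsilon\sqrt\gamma+\epsilon^2$. Therefore $\|\phi_s\|_1\le\omega$. Since $K$ is bounded, also $\|\phi_s\|_\infty\le\min(1,C\omega/\gamma)$. Considering $\gamma\le\epsilon^2$ and $\gamma>\epsilon^2$ separately, we get
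$$\|\phi_s\|_2^2\le C\min(\omega,\omega^2/\gamma)\prec\epsilon^2 .$$
Gaussian tail bounds now give (13) on a grid of mesh $\epsilon^2$. Over a distance $\epsilon^2$, the function $\theta$ changes by $O_\prec(\epsilon^2)$. The Brownian modulus of continuity thus extends the bound to all $s$.

By (10)–(13), the right side of (9) equals
$$\Psi(\theta(s))+p_j(\kappa_2\gamma^2-d_j^2)+O_\prec(\epsilon),\qquad \Psi(y)=\sqrt{p_j}\,W^\gamma(y)+p_j(y+d_j)^2 .$$
By (11), the set $\theta([-\ell^2,\ell^2])$ is $O_\prec(\epsilon^2)$-dense in $[-\ell^2/2,\ell^2/2]$. By Lemma 1, this interval contains the global minimizers of $\Psi$ w.o.p. Using the modulus of continuity once more,
$$\min_{|s|\le\ell^2}\Psi(\theta(s))=\min_{\mathbb R}\Psi+O_\prec(\epsilon).$$
Hence the expected minimum of (9) over $|s|\le\ell^2$ is
$$-p_j^{1/3}m(p_j^{1/3}\gamma)+p_j(\kappa_2\gamma^2-d_j^2)+O_\prec(\epsilon).$$
Subtracting the sum over $j\ge1$ from the term $j=0$ proves (b). ∎

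We now complete the proof of Theorem 1.

**Mean.** By the definition of $\delta$,
$$\frac4\delta\sum_{j\ge1}p_j(d_j-d_0)^2=\frac Nv\sum_{j\ge1}w_j(e_j-e_0)^2.$$
By (4) and (5),
$$\int_{J_N}\epsilon\,\frac{dt}\delta\le CN^{(1-\beta)/3}+C\int_{J_N}\frac{dt}v\prec N^{(1-\beta)/3}.$$
Apply Lemma 5(b), and use (5) and the boundedness of $M$ and $d_j$ for the omitted ends. This gives
$$E\Lambda'=\mu_N+\lambda_N+O_\prec\big(N^{(1-\beta)/3}+N^{1/9}\big).\tag{14}$$

**Variance.** The variable $Y(t)$ depends only on observations within $\ell^2\delta(t)+h=(1+o(1))\ell^2\delta(t)$ of $t$. If two such windows meet, their values of $\delta$ have ratio $1+o(1)$. So $Y(t)$ and $Y(t')$ use disjoint observations unless $|t'-t|\le3\ell^2\delta(t)$.

For $t\in[a+2\eta,b-2\eta]$, Lemmas 5(a) and 1 now give
$$\int_{J_N}\operatorname{Cov}(Y(t),Y(t'))\frac{dt'}{\delta(t')}=\tau^2(p(t),\gamma(t))+O_\prec(N^{-1/24}).$$
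For the other $t\in J_N$ the left side is $O_\prec(1)$. Integrating and using (5),
$$\operatorname{Var}\Lambda'=\sigma_N^2+O_\prec(N^{1/3-1/24}).\tag{15}$$
Lemma 1(3) gives the stated lower bound for $\sigma_N^2$. In particular $\sigma_N^2\ge cN^{1/3}/\ell$.

**Normality.** Partition $J_N$ into intervals on which $\int dt/\delta$ lies between $4\ell^2$ and $8\ell^2$. The corresponding pieces of $\Lambda'$ form a $1$-dependent sequence of at most $CN^{1/3}$ variables. By Lemma 5(a), each is $O_\prec(1)$ in $L^3$. The Berry–Esseen bound shows that the standardized $\Lambda'$ is within $O_\prec(N^{-1/6})$ of $N(0,1)$ in Kolmogorov distance.

Lemma 4, (14) and (15) add errors of order $N^{-1/18}$, $N^{-(2\beta-1)/6}$ and $N^{-1/24}$, up to logarithmic factors. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Assume (W), $h\ge\ell N^{-1/3}$ and $h\to0$. Put $K_h=h^{-1}K(\cdot/h)$ and
$$\hat w_j(t)=\frac1N\sum_{i\in\mathcal I_j}K_h(t-T_i),\qquad R_j(t)=\frac1{N\hat w_j(t)}\sum_{i\in\mathcal I_j}\Delta_iK_h(t-T_i).$$
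The quantities
$$\chi=h^\beta+\ell(Nh^3)^{-1/2},\qquad \chi_e=\chi+h^{-1}\max_j\sup_J|e_j|$$
both tend to zero.

Let $\phi$ have bounded variation and be supported in a subinterval of $J$ of length $O(h)$. Summation by parts in (D) and (2) gives
$$\Big|\sum_{i\in\mathcal I_j}\phi(T_i)-N\int\phi\, w_j\Big|+\Big|\sum_{i\in\mathcal I_j}\xi_i\phi(T_i)\Big|\le C\ell\sqrt{Nh}\;\mathrm{TV}(\phi).\tag{16}$$

**Lemma 6.** Under (P), on the event (2), uniformly on $J'$ and for $0\le j\le k$,
$$\hat w_j=w_j+O(h^\beta),\qquad R_j=F+O(h\chi_e),\qquad R_j'=f+O(\chi_e)\ \text{a.e.},\qquad \hat F_j=R_j.$$

*Proof.* We prove the three estimates on a slightly larger interval $J''$. The first follows from (16), because $\ell/\sqrt{Nh}=o(h)$.

For $|T_i-t|\le h$,
$$\Delta_i-F(t)=\xi_i+f(t)(T_i-t)+O(h\chi_e).$$
Multiply by $K_h(t-T_i)$, sum, and use (16) and the symmetry of $K$. This gives the second estimate. Consequently,
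$$N\hat w_j(t)R_j'(t)=\sum_{i\in\mathcal I_j}K_h'(t-T_i)\{\xi_i+f(t)(T_i-t)+O(h\chi_e)\}.$$
By (16) and $-\int yK_h'(y)\,dy=1$, the right side is $N\{f(t)w_j(t)+O(\chi_e)\}$. This gives the third estimate, so $R_j$ is strictly increasing on $J''$.

Let $t$ lie in a small neighbourhood of $J'$, and put $u=R_j(t)=F(t)+o(1)$. By Lemma 3, the minimizers of $X_{j,u}$ lie in $J''$. There $X_{j,u}'=N\hat w_j(R_j-u)$, so $t$ is the global minimizer. The diagram therefore coincides with its convex minorant on this neighbourhood, and $\hat F_j=R_j$ on $J'$. ∎

Now assume the hypotheses of Theorem 2. They imply
$$Nh^4\chi^2\to0,\qquad Nh^6\to0.\tag{17}$$

Lemma 6 and Taylor's formula for the Bernoulli Kullback–Leibler divergence give, w.o.p.,
$$\Lambda_N=(1+o(h))\,Q,\qquad Q=N\sum_{j\ge1}\int_a^b\frac{\hat w_j(R_j-R_0)^2}v\,dt.\tag{18}$$

Put $r_j=E(R_j-R_0)$, and note that $\sum_{j\ge1}\hat w_jr_j=0$. Expanding the square gives $Q=Q_0+Q_1+Q_2$, with
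$$Q_0=N\sum_{j\ge1}\int_a^b\frac{\hat w_jr_j^2}v\,dt,\qquad Q_1=\sum_ic_i\xi_i,\qquad Q_2=\sum_{i,i'}q_{ii'}\xi_i\xi_{i'} .$$
Here, for $i\in\mathcal I_j$ and $i'\in\mathcal I_{j'}$ with $j,j'\ge1$,
$$c_i=2\int_a^bK_h(t-T_i)\frac{r_j}v\,dt,$$
$$q_{ii'}=\frac1N\int_a^bK_h(t-T_i)K_h(t-T_{i'})\Big(\frac{1\{j=j'\}}{\hat w_j}-\frac1{\hat w_0}\Big)\frac{dt}v .$$

**The constant and linear terms.** Let $\nu_t$ be the probability measure proportional to $K_h(t-x)w_0(x)\,dx$. Apply (16) to $K_h(t-\cdot)$ and to $K_h(t-\cdot)\{F_1(\cdot)-F_1(t)\}$. This yields
$$r_j(t)=\frac{\operatorname{Cov}_{\nu_t}(F_1,p_j)}{E_{\nu_t}p_j}+O\big(\ell\sqrt{h/N}\big).$$
On the support of $\nu_t$, the functions $F_1$ and $p_j$ are affine up to $O(h^{1+\beta})$, with slopes $f(t)$ and $p_j'(t)$. The variance of $\nu_t$ is $\kappa_2h^2(1+O(h^\beta))$. Hence
$$r_j=r_j^\circ+O(h^2\chi),\qquad r_j^\circ=\kappa_2h^2f\,p_j'/p_j .$$

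Now $B_N=N\sum_{j\ge1}\int_a^b w_j(r_j^\circ)^2/v$. The triangle inequality in $L^2$ and (17) give $\sqrt{Q_0}=\sqrt{B_N}+o(1)$. Thus
$$Q_0=B_N+o(\bar\sigma_N).\tag{19}$$

For $T_i\in[a+h,b-h]$ we have $c_i=2(r_j^\circ/v)(T_i)+O(h^2\chi)$. The $O(Nh)$ other nonzero coefficients are $O(h^2)$. Also $E\xi_i^2=v(T_i)(1+o(h))$. Using (D) on cells of length $h$, and then (17),
$$\operatorname{Var}Q_1=4B_N+O(Nh^4\chi)=4B_N+o(1/h).\tag{20}$$

**The quadratic term.** We have $q_{ii'}=O(1/(Nh))$, and $q_{ii'}=0$ unless $|T_i-T_{i'}|\le2h$. For $T_i\in[a+h,b-h]$,
$$q_{ii'}=\frac{(K_h*K_h)(T_i-T_{i'})}{Nv(T_i)}\Big(\frac{1\{j=j'\}}{w_j}-\frac1{w_0}\Big)(T_i)+O\Big(\frac{h^\beta}{Nh}\Big).$$
The other indices contribute $O(1)$ to the sums (21) and (22) below. Moreover,
$$\sum_{j\ge1}w_j\Big(\frac1{w_j}-\frac1{w_0}\Big)=\sum_{j,j'\ge1}w_jw_{j'}\Big(\frac{1\{j=j'\}}{w_j}-\frac1{w_0}\Big)^2=k-1 .$$
So (D) and (16) give
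$$EQ_2=\sum_iq_{ii}E\xi_i^2=\frac{(k-1)(b-a)\|K\|_2^2}h+O(h^{\beta-1}),\tag{21}$$
$$2\sum_{i\ne i'}q_{ii'}^2\,E\xi_i^2\,E\xi_{i'}^2=\frac{2(k-1)(b-a)\|K*K\|_2^2}h\,(1+o(1)).\tag{22}$$

Expression (22) is the variance of the off-diagonal part of $Q_2$, which is uncorrelated with $Q_1$. The diagonal part has variance $O(1/(Nh^2))=o(1)$. Since $\beta>1/2$, (19)–(22) yield
$$EQ=\bar\mu_N+o(\bar\sigma_N),\qquad\operatorname{Var}Q\sim\bar\sigma_N^2 .$$

**Normality.** If all ratios $g_j/g_1$ are constant on $[a,b]$, then $r_j^\circ=0$ there. Otherwise $B_N\asymp Nh^4$. In either case
$$N\sup_{[a,b]}r_j^2\le C(B_N+1).$$

Split the integrals defining $Q_1+Q_2$ into $O(1/h)$ intervals of length between $2h$ and $4h$. The resulting pieces are $1$-dependent. By (16), $R_j-ER_j\prec(Nh)^{-1/2}$. Each piece is therefore
$$O_\prec\big(1+\sqrt{hB_N}\big)=O_\prec\big(\sqrt h\,\bar\sigma_N\big).$$
The Berry–Esseen bound is then $O_\prec(\sqrt h)=o(1)$, so $(Q-\bar\mu_N)/\bar\sigma_N\to N(0,1)$.

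Finally, $EQ\le C\bar\sigma_N^2$, and $h\bar\sigma_N\to0$ by (17). Hence (18) gives $\Lambda_N-Q=o_P(\bar\sigma_N)$. ∎

## 7. Proof of Theorem 3

Apply Lemma 6 with bandwidth $\tilde h$ and $\beta=1$. In both parts of the theorem, $\max_j\sup_J|e_j|=O(N^{-5/12})$, so $\chi_e=O(\ell N^{-1/5})$. Therefore, w.o.p., on $J'$,
$$|\tilde F-F|\le C\ell N^{-2/5},\qquad \operatorname{Lip}(\tilde F-F)\le C\ell N^{-1/5}.$$

On this event the bootstrap model satisfies (A) and (P), with $J'$ in place of $J$, with $\beta=0.55$, and with all $e_j$ equal to $\tilde F-F$. For this $\beta$, the condition $h=O(N^{-1/5})$ implies $Nh^{4+2\beta}\to0$.

So Theorem 1, with $\lambda_N=0$, or Theorem 2 applies to $\Lambda_N^*$, according to the size of $h$. The null centring and scale in these theorems do not depend on the $e_j$. They are therefore the same for $\Lambda_N^*$ as for $\Lambda_N$ under the null hypothesis. Both standardized distribution functions converge uniformly to $\Phi$, and the standardized bootstrap critical value tends in probability to $\Phi^{-1}(1-\alpha)$. This proves part 1.

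In part 2, the same argument shows that the critical value is
$$\mu_N+\sigma_N\{\Phi^{-1}(1-\alpha)+o_P(1)\}.$$
Theorem 1, applied to the actual data, then gives the power formula. Finally, $\sigma_N\asymp N^{1/6}$ by Lemma 1(3), and $\lambda_N\asymp N\cdot N^{-5/6}=N^{1/6}$ unless the $\psi_j$ coincide on $[a,b]$. ∎
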